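# A short proof of the Voronoi conjecture for 3-irreducible parallelotopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordine proved that the tile of a 3-irreducible parallelotope tiling is affinely equivalent to the Dirichlet–Voronoi cell of a lattice. His proof rests on a long, computer-assisted analysis of the parallelograms in a dual 4-cell. We give a short proof with no enumeration and no computer. The main new step is to project a dual 4-cell along one of its parallelograms. The hardest case then reduces to the fact that a convex polygon cannot have three equal parallel chords joining vertices.

## 1. Introduction

Let translates of a convex polytope $P\subset\mathbb R^d$ tile space face-to-face. By Minkowski [10], we may assume that $P=-P$ and that the tiles are $P+x$, where $x$ runs over a lattice $\Lambda$.

The tiling is *reducible at a face* $G$ if the normals of the facets of the tiling that contain $G$ can be split into two nonempty sets whose spans meet only in $0$. It is *3-irreducible* if it is reducible at no face of codimension 3.

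**Theorem (Ordine [11]).** *If the tiling is 3-irreducible, there is a positive definite quadratic form $Q$ such that*
$$P=\{\xi\in\mathbb R^d: Q(\xi)\le Q(\xi-x)\text{ for all }x\in\Lambda\}.$$
*Thus $P$ is affinely equivalent to the Dirichlet–Voronoi cell of a lattice.*

### Previous work

Voronoi [12] conjectured this conclusion for all parallelotopes and proved it for primitive ones. Zhitomirskii [13] proved it when every face of codimension 2 lies in three tiles. The conjecture is known for $d\le4$ (Delaunay [1]) and for $d=5$ (Garber [4]). Topological sufficient conditions were given by Garber, Gavrilyuk and Magazinov [5] and by Dutour Sikirić, Garber and Magazinov [3]; the latter condition generalizes Ordine's. Grishukhin [6] proved an analogue of the theorem whose hypothesis concerns the scalings of stars of faces.

I know of no proof of the theorem that avoids Ordine's analysis of dual 4-cells [11, §§6–7]. That analysis uses illumination of polytopes to classify pairs of parallelograms. It then classifies certain hypergraphs and treats $8+18$ systems of linear equations. A computer is used to enumerate Eulerian circuits, and polyhedral software is used to exclude the hardest system.

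### What is new

The theorem is Ordine's, and the contribution here is the proof. We call a parallelogram in a dual 4-cell *thin* if the cell contains no further translate of any of its sides.

* For a thin parallelogram we prove a planar projection lemma (Lemma 5). It replaces the illumination theory, the classification of pairs, the hypergraphs, the linear systems and both computations.
* All other parallelograms are handled by one argument (Lemma 4). It uses Ordine's idea of separating a 3-sphere by the boundary of a prism. Two linear functionals then determine the whole cell, with no enumeration of possible cells.

I also keep Ordine's notion of coherence and his observation that incoherent parallelograms share their vertices (Lemma 3). Working with gains on the boundary of a single tile follows [5], and the final construction of $Q$ is Voronoi's. All these steps are proved below. Apart from elementary facts about polytopes and topology, the only inputs are Minkowski's theorem above, Delaunay's classification stated in §2, and the Jordan–Brouwer separation theorem. Ordine's proof uses these too.

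## 2. Dual cells

For $\xi\in\mathbb R^d$ put $D(\xi)=\{x\in\Lambda:\xi\in P+x\}$. This finite set depends only on the face $E$ of the tiling whose relative interior contains $\xi$. We call it the *cell dual to* $E$, and a *$k$-cell* if $E$ has codimension $k$.

Every face is the intersection of the tiles containing it, so duality is an inclusion-reversing bijection between faces and cells. The maps $x\mapsto t\pm x$, for $t\in\Lambda$, permute the cells. The 1-cells, or *edges*, are the pairs $\{x,x+a\}$ for which $P\cap(P+a)$ is a facet. Such an $a$ is a *facet vector*.

**Delaunay's classification** ([1]; see [9, Theorems 1.1 and 5.1] and [3, §2]). *A 2-cell is the vertex set of a triangle or a parallelogram. A 3-cell is the vertex set of a tetrahedron, a centrally symmetric octahedron, a pyramid over a parallelogram, a triangular prism or a parallelepiped. In each case the subcells are the vertex sets of the nonempty faces.*

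The last two types have the form $T\cup(T+a)$ for a 2-cell $T$. The facet normals belonging to the sides of $T$ span a plane, and the normal belonging to $a$ supplies the third dimension. The tiling is therefore reducible at such a face.

From now on the tiling is 3-irreducible, so **every 3-cell is a tetrahedron, an octahedron or a pyramid**. The words triangle, parallelogram, octahedron and pyramid will refer to cells.

Let $t\in\Lambda\setminus\{0\}$ with $P\cap(P+t)\ne\emptyset$. This intersection is a proper face of $P$, symmetric about $t/2$. Choose a linear functional $f_t$ such that $f_t\le\frac12$ on $P$, with equality exactly on this face. Make the choices so that $f_{-t}=-f_t$. Then $f_t(t)=1$ and $|f_t|\le\frac12$ on $P$.

The following facts are standard; compare [2, 4, 8, 11]. Part (c) is a form of antipodality in the sense of Danzer and Grünbaum [7].

**Lemma 1.** *Let $D$ be the cell dual to $E$, and let $x,y\in D$ be distinct.*

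*(a) A nonempty intersection of two cells is a cell.*

*(b) The set $[x,y]:=D\cap(x+y-D)$ is a cell, symmetric about $(x+y)/2$. It does not depend on the choice of the cell $D$ containing $x$ and $y$.*

*(c) Put $t=y-x$. Then $f_t$ vanishes on $E-E$, and*
$$0\le f_t(w-x)\le1\qquad(w\in D).$$
*The value is $0$ exactly when $w+t\in D$, and it is $1$ exactly when $w-t\in D$.*

*Proof.* (a) Let $z\in D(\xi)\cap D(\eta)$. Any tile containing $(\xi+\eta)/2$ meets $P+z$ in a face of $P+z$, and this face must contain $\xi$ and $\eta$. Together with convexity of the tiles, this gives $D(\xi)\cap D(\eta)=D((\xi+\eta)/2)$.

(b) If $D=D(\xi)$, then $x+y-D=D(x+y-\xi)$. Hence $[x,y]=D((x+y)/2)$.

(c) Since $E-x\subset P\cap(P+t)$, we have $f_t=\frac12$ on $E-x$. Take $\xi$ in the relative interior of $E$. Then $\xi-w\in P$ and $f_t(w-x)=\frac12-f_t(\xi-w)$. Finally, $f_t(\xi-w)=\pm\frac12$ exactly when $\xi-w\in P\pm t$, that is, when $w\pm t\in D$. ∎

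In particular, $[x,y]=\{x,y\}$ for an edge, and $[x,y]=\Pi$ for opposite vertices of a parallelogram $\Pi$. We will often use two special cases of (c):
$$
\begin{aligned}
&0<f_a(b)<1&&\text{if }\{0,a,b\}\text{ is a triangle},\\
&f_a(b)=0&&\text{if }0,a,b,a+b\text{ lie in one cell}.
\end{aligned}\tag{1}
$$

## 3. Weights and coherence

Positive weights on the sides of a triangle $\{x,y,z\}$ *balance* it if
$$s_{xy}f_{y-x}+s_{yz}f_{z-y}+s_{zx}f_{x-z}=0.$$
The maps $x\mapsto t\pm x$ preserve this property.

Consider a triangle $\{0,a,b\}$ and a point $\xi$ of its dual face $F$. The functionals $f_a,f_b$ form a basis of the annihilator of $F-F$, so
$$f_{b-a}=\beta f_b-\alpha f_a. \tag{2}$$
We have $f_a(\xi)=f_b(\xi)=f_{b-a}(\xi-a)=\frac12$. Evaluating (2) at $2\xi-a-b$ and at $b-a$ therefore gives
$$\alpha f_a(b)=\beta f_b(a),\qquad \alpha(1-f_a(b))+\beta(1-f_b(a))=1.$$
By (1), $\alpha,\beta>0$. Thus balancing weights exist, are unique up to a common factor, and satisfy
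$$\frac{s_{0b}}{s_{0a}}=\gamma(a,b):=\frac{f_a(b)}{f_b(a)}. \tag{3}$$
Two positive weights $s_{0a},s_{0b}$ extend to balancing weights exactly when $s_{0b}f_b-s_{0a}f_a$ is proportional to $f_{b-a}$.

The next lemma is also known; compare [3, 5, 13].

**Lemma 2.** *Let $x$ be a vertex of a tetrahedron or an octahedron, or the apex of a pyramid. The triangles of this 3-cell that contain $x$ can be balanced simultaneously. In a pyramid, opposite sides of the base then have equal weights.*

*Proof.* Let $x=0$, with neighbours $a_1,\dots,a_n$ in cyclic order. The $f_{a_i}$ are the facet normals of a pointed 3-dimensional cone, so any three are independent. We look for positive multiples $N_i$ of $f_{a_i}$ such that $N_{i+1}-N_i$ is proportional to $f_{a_{i+1}-a_i}$ for all $i$ modulo $n$.

If $n=3$, choose the $N_i$ to satisfy the two conditions involving $a_1$. The triangles $\{0,a_2,a_3\}$ and $\{a_1,a_2,a_3\}$ then give the third:
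$$f_{a_3-a_2}\in\operatorname{span}(N_2,N_3)\cap\operatorname{span}(N_2-N_1,N_3-N_1)=\mathbb R(N_3-N_2).$$

If $n=4$, then $a_1+a_3=a_2+a_4$. As the cone is quadrilateral, we can choose the $N_i$ with $N_1+N_3=N_2+N_4$. Now
$$f_{a_2-a_1}=f_{a_3-a_4}\in\operatorname{span}(N_1,N_2)\cap\operatorname{span}(N_3,N_4).$$
This intersection is spanned by $N_2-N_1=N_3-N_4$. So the two corresponding triangles are balanced, with equal weights on $a_1a_2$ and $a_3a_4$. The other pair is treated in the same way. ∎

A pyramid thus prescribes a ratio between the weights of the two side directions of its base. For base $\{0,a,b,a+b\}$ and apex $p$, formula (3) shows that this ratio is
$$\rho(p):=\frac{s_{0b}}{s_{0a}}=\gamma(a,p)\gamma(p,b)=\frac{f_a(p)\,f_p(b)}{f_p(a)\,f_b(p)}. \tag{4}$$
Since opposite sides have equal weights, the ratio does not depend on which base vertex is taken as the origin. For the same reason, reflection in the centre of the base gives
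$$\rho(a+b-p)=\rho(p). \tag{5}$$

Let $\Pi$ be a parallelogram in a 4-cell $D$. Exactly two 3-cells lie between $\Pi$ and $D$, because a face of codimension 2 of a polytope lies in exactly two facets. Both are pyramids with base $\Pi$. We call their apexes $p,q$ the *apexes of $\Pi$ in $D$*. Following Ordine, we call $\Pi$ *coherent in $D$* if $\rho(p)=\rho(q)$.

The heart of the theorem is the following statement, which we prove in §§4–5.

**Proposition.** *Every parallelogram in every 4-cell is coherent.*

### Gains on the polar polytope

For $k\ge1$, the $k$-cells containing $0$ correspond to the $(k-1)$-faces of the polar polytope $P^*$, and the correspondence preserves inclusion. Label the vertices of $P^*$ by facet vectors. A directed edge $ab$ of $P^*$ comes from either a triangle $\{0,a,b\}$ or a parallelogram $\{0,a,b,a+b\}$.

In the first case give it the *gain* $\gamma(a,b)$. In the second case the gain is still to be chosen. Reversing an edge inverts its gain. Call a 2-face of $P^*$ *good* if the product of the gains around it is $1$. There are two kinds of 2-faces.

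* All edges of the face come from triangles. Then the face is good, by Lemma 2 and (3).
* The face has three vertices $a,p,b$ and comes from a pyramid with base $\{0,a,b,a+b\}$ and apex $p$. By (4), it is good exactly when $ab$ has gain $\rho(p)$.

**Lemma 3 (Ordine).** *In a 4-cell $D$, every vertex of an incoherent parallelogram belongs to another incoherent parallelogram.*

*Proof.* Let the vertex be $0$, and let the parallelogram be $\Pi$, with apexes $p,q$. Suppose that all other parallelograms of $D$ through $0$ are coherent. Use their common ratios as gains, and use $\rho(p)$ for $\Pi$.

In the 3-face of $P^*$ corresponding to $D$, all 2-faces are then good except possibly the one coming from $\Pi\cup\{q\}$. Orient these 2-faces consistently and multiply the gains around all of them. Each edge occurs once in each direction, so the product is $1$. Hence the last face is good too, and $\rho(p)=\rho(q)$, a contradiction. ∎

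## 4. Parallelograms that are not thin

Fix a 4-cell $D$, dual to a face $E$. A parallelogram $\Pi\subset D$ is *thin* if every translate of a side of $\Pi$ that is contained in $D$ is itself a side of $\Pi$.

**Lemma 4.** *A parallelogram of $D$ that is not thin is coherent.*

*Proof.* Let $\Pi=\{0,a,b,a+b\}$, with apexes $p,q$. By Lemma 1(c) and (1), the functionals $f_a,f_b$ take values between $0$ and $1$ on $D$, and values strictly between $0$ and $1$ at $p$ and $q$.

After exchanging $a$ and $b$ if necessary, the cell
$$A=D\cap(D-a)=\{w\in D:f_a(w)=0\}$$
strictly contains the edge $\{0,b\}$. Since $A\ne D$, it is a 2-cell or a 3-cell. Choose a 2-cell $T\subset A$ containing $\{0,b\}$, so that
$$T=\{0,b,c\}\quad\text{or}\quad T=\{0,b,c,b+c\}.$$
Then $C=T\cup(T+a)\subset D$ is the vertex set of a prism. From the definition of $A$,
$$D=\sigma-D\quad\Longrightarrow\quad A=\sigma-a-A. \tag{6}$$

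*Step 1: the boundary of the prism separates $p$ from $q$.* Glue the polytopes $\operatorname{conv}M$, for all cells $M\subsetneq D$, abstractly along their common faces. Call the result $X$. Its face poset is opposite to that of the link of $E$ in the tiling, which is a polyhedral 3-sphere. The two complexes have isomorphic barycentric subdivisions, so $X$ is a 3-sphere.

For a side $\{x,y\}$ of $T$, the centrally symmetric cell $[x,y+a]$ contains $x,y,x+a,y+a$. It is not $D$, since otherwise (6) would give $A=x+y-A$ and hence $A\subset[x,y]=\{x,y\}$. So it is either the parallelogram on these four points or an octahedron with these points as an equator. If $\{x,y\}$ is parallel to $b$, the first alternative holds, because the four points form a translate of $\Pi$.

Thus the vertices, edges and two bases of the prism are faces of $X$. Each lateral face is either a face of $X$ or an equatorial section of an octahedron of $X$. Different lateral faces have different centres, so they use different octahedra. The boundary of the prism is therefore embedded in $X$ as a 2-sphere $S$.

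By the Jordan–Brouwer theorem, $X\setminus S$ has two components, each with boundary $S$. The two pyramids over $\Pi$ form a neighbourhood in $X$ of the centre of $\Pi$, so their interiors lie in different components. The values of $f_a$ show that $p,q\notin C$. Hence the components divide $D\setminus C$ into two sets $U\ni p$ and $V\ni q$.

*Step 2: $U=\{p\}$ and $V=\{q\}$.* Take any $u\in U$ and $v\in V$. If $[u,v]\ne D$, the open segment $uv$ lies in the relative interior of the face $\operatorname{conv}[u,v]$ of $X$, and it must meet $S$. Since $u\notin C$, this face is one of the octahedra of Step 1. So one of the following holds:

(i) $D=u+v-D$;

(ii) $u+v=x+y+a$, where $\{x,y\}$ is a side of $T$ not parallel to $b$ and $[x,y+a]$ is an octahedron.

In both cases $f_a(u)+f_a(v)=1$; in case (i) this is because $f_a$ has minimum $0$ and maximum $1$ on $D$. Taking $v=q$ or $u=p$, we see that $f_a$ does not vanish on $U\cup V$. Hence $A=T$.

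In case (i), it now follows from (6) that $T$ is a parallelogram and $u+v=a+b+c$. So in both cases
$$u+v\in a+c+\mathbb Zb. \tag{7}$$
Comparing the pairs $(u,q)$ and $(p,q)$ gives $u=p+mb$ for an integer $m$. But $0\le f_b(u)=f_b(p)+m\le1$ and $0<f_b(p)<1$, so $u=p$. Likewise $v=q$. Therefore $D=C\cup\{p,q\}$.

*Step 3: coherence.* Suppose that $T$ is a triangle. Then (ii) holds, so $[x,c+a]$ is an octahedron for some $x\in\{0,b\}$. The point $x$ is joined by edges to $p$, $q$, $x+a$ and the other two points of $T$. The only remaining points of $D$ are $c+a$ and the vertex of $\Pi$ opposite to $x$. Every parallelogram of $D$ through $x$ has the form $[x,w]$ with $w\in D$, so $\Pi$ is the only one. By Lemma 3, it is coherent.

Suppose that $T$ is a parallelogram. By (1), each of $f_a,f_b,f_c$ vanishes on the other two of the vectors $a,b,c$. Since $0<f_b(p+q)<2$, formula (7) gives $p+q=a+b+c$. By (5), $\rho(q)=\rho(p-c)$.

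The apexes of $T$ in $D$ satisfy $0<f_b<1$, so they are $p$ and $q$. Hence $\{0,c,p\}$ is a triangle, and (2) gives $f_{p-c}=\beta f_p-\alpha f_c$ with $\beta>0$. Substituting in (4),
$$\rho(q)=\rho(p-c)=\frac{f_a(p)\cdot\beta f_p(b)}{\beta f_p(a)\cdot f_b(p)}=\rho(p).\qquad∎$$

## 5. Thin parallelograms

Let $\Pi=\{0,a,b,a+b\}\subset D$ be thin, and write $w\mapsto\bar w$ for the projection onto
$$W=\mathbb R^d\big/\big(\operatorname{span}(E-E)+\mathbb Ra+\mathbb Rb\big).$$
The space $W$ is a plane, because $\dim E=d-4$, while $f_a,f_b$ vanish on $E-E$ and are dual to $a,b$. All four points of $\Pi$ project to $0$.

**Lemma 5.** *(a) The points $\pm\bar z$, for $z\in D\setminus\Pi$, are pairwise distinct, and each is a vertex of their convex hull $K$.*

*(b) No four distinct points $w_1,\dots,w_4\in D\setminus\Pi$ satisfy $\pm\bar w_1\pm\bar w_2\pm\bar w_3\pm\bar w_4=0$, for any choice of signs.*

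*Proof.* (a) Fix $z\in D\setminus\Pi$. For $x\in\Pi$ put $\varphi_x=f_{z-x}$. By Lemma 1(c),
$$\varphi_x(x)\le\varphi_x(w)\le\varphi_x(z)\qquad(w\in D).$$
If $x'$ is a neighbour of $x$ in $\Pi$, then $\varphi_x(x')>\varphi_x(x)$. Indeed, equality would put the pair $\{z,z+x'-x\}$ in $D$, contrary to thinness.

So the four vectors $(\varphi_x(a),\varphi_x(b))$ lie one in each open quadrant of $\mathbb R^2$. Some combination of them with four positive coefficients $\lambda_x$ is therefore zero. The functional
$$g=\sum_{x\in\Pi}\lambda_x\varphi_x$$
vanishes on $a$, $b$ and $E-E$, so it is a functional on $W$. We claim that
$$g(z)>g(w)\quad(w\in D\setminus\{z\}),\qquad g(z)>-g(w)\quad(w\in D). \tag{8}$$

Clearly $g(z)\ge g(w)$. Equality forces $\varphi_x(w)=\varphi_x(z)$ for all four $x$. By Lemma 1(c), this gives $\Pi+(w-z)\subset D$, and thinness then gives $w=z$.

For the second inequality, note that $\varphi_x(z)>\varphi_x(a+b-x)$. Otherwise Lemma 1(c) would give $a+b-z\in D$, so that $z\in[0,a+b]=\Pi$. Adding $\varphi_x(w)\ge\varphi_x(x)$ yields $\varphi_x(z+w)>\varphi_x(a+b)$. Hence $g(z+w)>g(a+b)=0$.

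This proves (8). Since $z$ was arbitrary, (a) follows.

(b) Such a relation would give vertices $k_1,\dots,k_4$ of $K$, no two equal or opposite, with
$$k_1-k_2=k_3-k_4=(-k_2)-(-k_1).$$
So $K$ would have three distinct parallel chords of equal length, all with vertices as endpoints. They lie on three different lines, since no line contains three vertices.

The middle chord is the whole intersection of $K$ with its line, because its endpoints are vertices. The convex hull of the two outer chords meets that line in a segment of the same length, which must therefore be the middle chord. Each endpoint of the middle chord then lies strictly between two other points of $K$, a contradiction. ∎

**Proof of the Proposition.** Suppose that $D$ contains an incoherent parallelogram $\Pi=\{0,a,b,a+b\}$. By Lemma 4, all incoherent parallelograms of $D$ are thin.

Two distinct thin parallelograms share at most one point. Otherwise their intersection, being a cell, would be a common side. The opposite side of one would then contradict the thinness of the other.

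By Lemma 3, there is an incoherent parallelogram $\Pi_1\ne\Pi$ through $0$. Choose $z\in\Pi_1\setminus\Pi$. By Lemma 3 again, there is an incoherent parallelogram $\Pi_2\ne\Pi_1$ through $z$. Note that $\Pi_2\ne\Pi$.

If $\Pi_2$ is disjoint from $\Pi$, the parallelogram relation among its four vertices contradicts Lemma 5(b).

Otherwise each $\Pi_i$ consists of $z$, one point of $\Pi$, and two further points $u_i,v_i\in D\setminus\Pi$. The points $u_1,v_1,u_2,v_2$ are distinct, since $\Pi_1\cap\Pi_2=\{z\}$. Projecting the two parallelogram relations gives
$$\pm\bar u_1\pm\bar v_1=\bar z=\pm\bar u_2\pm\bar v_2$$
for suitable signs. This also contradicts Lemma 5(b). ∎

## 6. Proof of the theorem

It remains to pass from coherence to a quadratic form. This part is standard, and we include it for completeness.

### A canonical scaling

We first find positive numbers $s_a=s_{-a}$, one for each facet vector $a$, such that the weights $s_{xy}=s_{y-x}$ balance every triangle. For $d\le2$ there is at most one triangle up to the maps $x\mapsto t\pm x$, so this is immediate from §3. Let $d\ge3$.

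All pyramids over a given parallelogram prescribe the same ratio. Indeed, they correspond to the facets of its dual face $F$, a polytope of dimension $d-2$. If $d=3$, there are two such pyramids, and (5) applies. If $d\ge4$, any two facets of $F$ are joined by a chain in which consecutive facets share a $(d-4)$-face, and the Proposition applies at each step.

Use these common ratios as gains on $P^*$. Every 2-face is then good. Since $\partial P^*$ is simply connected, the product of the gains along every closed edge path is $1$. So there are numbers $s_a>0$ with $s_b/s_a=\gamma(a,b)$ for every triangle $\{0,a,b\}$.

Fix such a triangle. Take weights $r_a,r_b,r_{b-a}$ that balance it, indexed by its side vectors, and put $r_{-e}=r_e$. Its six translates and reflected translates through $0$ are the triangles $\{0,e,e'\}$, where $e,e'$ are consecutive in the cyclic list
$$a,\quad b,\quad b-a,\quad -a,\quad -b,\quad a-b.$$
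The weights $r$ balance all six, so $r_{e'}/r_e=\gamma(e,e')=s_{e'}/s_e$. Thus $s$ is proportional to $r$ on this list.

Every edge lies in a 3-cell, and hence in a triangle. It follows that $s_a=s_{-a}$ for all facet vectors $a$, and that $s$ balances every triangle.

### Voronoi's construction

For each edge $\{x,y\}$ define the affine function
$$\ell_{xy}(\xi)=s_{y-x}\,f_{y-x}\Big(\xi-\frac{x+y}2\Big).$$
It vanishes on the common facet of $P+x$ and $P+y$, is negative on the side of $P+x$, and satisfies $\ell_{yx}=-\ell_{xy}$.

The sum of these functions around a 2-cell has zero linear part. For a triangle this is the balancing condition, and for a parallelogram opposite sides cancel. The sum also vanishes on the dual face, so it is identically zero. The complement of the faces of codimension at least 3 is simply connected. Hence there are unique affine functions $h_x$, for $x\in\Lambda$, with
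$$h_0=0,\qquad h_y-h_x=\ell_{xy}\quad\text{for every edge }\{x,y\}.$$

Let $\xi$ be interior to $P+x$, and let $y\ne x$. Follow a generic segment from $\xi$ into $P+y$. Each facet crossed contributes to $h_y-h_x$ a function that is negative at $\xi$, so $h_y(\xi)<h_x(\xi)$. The convex set on which all $h_x\le0$ therefore contains $P$ and misses the interiors of the other tiles. Hence
$$P=\{\xi:h_x(\xi)\le0\text{ for all }x\in\Lambda\}. \tag{9}$$

Write $h_x(\xi)=B(x,\xi)-\kappa(x)$, with $B$ linear in $\xi$. Uniqueness and the symmetries of the tiling give
$$h_{x+y}(\xi+y)-h_y(\xi+y)=h_x(\xi),\qquad h_{-x}(-\xi)=h_x(\xi).$$
Thus $B$ is additive in $x$, the function $\kappa$ is even, and
$$\kappa(x+y)=\kappa(x)+\kappa(y)+B(x,y).$$
So $B$ extends to a symmetric bilinear form on $\mathbb R^d$. Put $Q(\xi)=B(\xi,\xi)$. Taking $y=-x$ gives $\kappa(x)=Q(x)/2$.

For $x\in\Lambda\setminus\{0\}$ we have $Q(x)=-2h_x(0)>0$, so $Q$ is positive semidefinite. It is nondegenerate, because the functionals $B(a,\cdot)=s_af_a$, for facet vectors $a$, span the dual space. Hence $Q$ is positive definite.

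Finally, $2h_x(\xi)=Q(\xi)-Q(\xi-x)$, so (9) is the assertion of the theorem. ∎
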